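\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rrho}{\sqrt{\rho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness for Quantum Navier-Stokes]{Non-uniqueness of finite energy weak solutions to the Quantum Navier-Stokes equations with smooth positive data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite energy weak solutions of the Quantum Navier-Stokes system on the torus of dimension one, two or three are not determined by their initial data, even if the data are smooth and the density is strictly positive. When the dispersive coefficient is a sufficiently large multiple of the viscosity, we find such a datum with a continuum of global solutions satisfying the energy inequality. There is no force, and the adiabatic exponent is arbitrary. The solutions coincide with a classical one until its density vanishes on a hyperplane. This vacuum can then be kept for any length of time. We also prove that the Bresch-Desjardins bound forbids such behaviour, so this bound does not follow from the energy inequality.
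\end{abstract}

\maketitle

\section{Introduction}
This paper concerns uniqueness for the quantum Navier-Stokes (QNS) system
\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\label{eq:qns1}\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^{\gamma}-2\nu\dive(\rho Du)-2\kappa^2\rho\nabla\left(\frac{\Delta\rrho}{\rrho}\right)=0,\label{eq:qns2}
\end{align}
posed on $(0,\infty)\times\T^d$, $d\in\{1,2,3\}$, with
\begin{equation}\label{eq:id}
\rho|_{t=0}=\rho^0,\qquad(\rho u)|_{t=0}=\rho^0u^0.
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, $\gamma>1$, and $\nu,\kappa>0$ measure viscosity and dispersion. We prove that, if $\kappa/\nu$ is large, some smooth datum with $\rho^0>0$ has a continuum of finite energy weak solutions. Even the long time behaviour is not determined: one solution keeps a hyperplane of vacuum forever, while the others converge to the uniform state.

The system was derived by Brull and M\'ehats \cite{BM} as a viscous correction to quantum hydrodynamics, for which we refer to \cite{AM}. Its existence theory is well developed. J\"ungel \cite{J} obtained global solutions with test functions weighted by the density, and \cite{GL,VY} treated the system with a cold pressure or with damping. For the unmodified equations, Antonelli and Spirito proved a compactness theorem for finite energy weak solutions when $\kappa<\nu$ \cite{AS}, and then global existence \cite{AS1}. Lacroix-Violet and Vasseur \cite{LV} removed the restrictions on the coefficients by renormalizing the velocity. See \cite{AHS} for the whole space.

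Much less is known about uniqueness. Weak-strong uniqueness theorems are proved in \cite{BGL,BT}. Classical solutions with large data are global in one dimension for $\kappa\le\nu$ \cite{J2,CZ}, and in two and three dimensions for $\kappa=\nu$, in suitable ranges of $\gamma$ \cite{HMZ,HGL}. The closest negative results concern $\nu=0$. Donatelli, Feireisl and Marcati \cite{DFM} use convex integration, and Markowich and Sierra \cite{MS} change the phase of a wave function on its nodal domains. Both arguments rely on the absence of viscosity.

With viscosity, the system is parabolic where $\rho>0$. To lose uniqueness from smooth positive data one must first reach a singularity and then leave it in more than one way. For the complex Ginzburg-Landau equation this scenario is studied by Dahne and \v Sver\'ak \cite{DS}. Our proof follows the same two steps, with a mechanism specific to quantum fluids.

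To reach a singularity we use an effective velocity $u+c\,\partial_x\log\rho$, choosing $c$ as in \cite{AS} so that the third order term disappears. For $\kappa>\nu$ this $c$ is complex, as in the inviscid theory \cite{BDD}. When $\nu=0$ and $\kappa=1$, the pressureless system has the self-similar solution $\rho=x^4+4t^2$, which comes from a polynomial solution of the Schr\"odinger equation. We show that its profile persists for small $\nu$, and we transfer it to the periodic problem with pressure.

To leave the singularity we use the fact that a quantum fluid can exert a force across a zero of its density. For instance, $\rho=x^2$, $u=0$ is a steady weak solution of the pressureless system with momentum flux $4\kappa^2$. We hold the density down with a thin potential barrier. As the barrier shrinks it disappears from the equations, but the zero remains. Conversely, a convexity estimate in the mass variable shows that a zero cannot persist in a solution obeying the Bresch-Desjardins (BD) bound $\rrho\in L^2_tH^2_x$. Each time at which the barrier is removed therefore gives a different solution. This second step works for all $\kappa,\nu>0$.

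Section \ref{sect:defs} contains the definitions and the statements. Section \ref{sect:apriori} collects the a priori estimates, and Section \ref{sect:cont} uses them to construct the different continuations. In Section \ref{sect:main} we construct the singular solution and prove the main theorem.

\section{Notations, Definitions and Main Result}\label{sect:defs}

\noindent{\bf Notations}\medskip

We set $\T=\R/2\pi\mathbb Z$ and identify it with $[-\pi,\pi]$. The norm of $L^p$ is $\|\cdot\|_p$, and $\langle y\rangle=(1+y^2)^{1/2}$. The symmetric part of a matrix $\cT$ is $\cT^{\rm sym}$, and $Du=(\nabla u)^{\rm sym}$. We write $f\simeq g$ if $C^{-1}g\le f\le Cg$. Throughout,
\[
b=\rrho,\qquad\Lambda=\rrho\,u,\qquad m=\rho u=b\Lambda,
\]
and $u=0$ on $\{\rho=0\}$. In one dimension subscripts $t,x$ denote derivatives, and $q=(\log\rho)_x$.

\medskip\noindent{\bf Weak Solutions}\medskip

We use the notion of solution of \cite[Definition 2.1]{AS}. As in \cite{LV,AHS}, a tensor $\cT$ gives a precise meaning to $\rrho\,\nabla u$.

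\begin{definition}\label{def:ws}
A pair $(\rho,u)$ with $\rho\ge0$ is a finite energy weak solution of \eqref{eq:qns1}--\eqref{eq:id} if the following conditions hold.
\begin{enumerate}
\item Integrability: $b\in L^\infty(0,\infty;H^1\cap L^{2\gamma})$, $\Lambda\in L^\infty(0,\infty;L^2)$, and there is $\cT\in L^2((0,\infty)\times\T^d)$ such that, in distributions,
\begin{equation}\label{eq:T}
b\cT=\nabla m-2\Lambda\otimes\nabla b.
\end{equation}
\item Continuity equation: for all $\phi\in C_c^\infty([0,\infty)\times\T^d)$,
\[
\int\rho^0\phi(0)+\iint\rho\phi_t+m\cdot\nabla\phi=0.
\]
\item Momentum equation: for all $\psi\in C_c^\infty([0,\infty)\times\T^d;\R^d)$,
\begin{multline}\label{eq:mom}
\int\rho^0u^0\cdot\psi(0)+\iint m\cdot\psi_t+\rho^\gamma\dive\psi-\kappa^2\rho\Delta\dive\psi\\
+\iint\big(\Lambda\otimes\Lambda+4\kappa^2\nabla b\otimes\nabla b-2\nu b\cT^{\rm sym}\big):\nabla\psi=0.
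\end{multline}
\item Energy inequality: with $E=\int\frac12|\Lambda|^2+\frac{\rho^\gamma}{\gamma-1}+2\kappa^2|\nabla b|^2$, for a.e.\ $t>0$,
\begin{equation}\label{eq:ei}
E(t)+2\nu\int_0^t\!\!\int|\cT^{\rm sym}|^2\le E(0).
\end{equation}
\end{enumerate}
\end{definition}

For $d=1$, a \emph{symmetric datum} is a datum with finite energy and positive mass for which $\rho^0$ is even and $u^0$ is odd. A \emph{symmetric solution} is a finite energy weak solution with these parities such that $\rho$ is continuous, $m$ is weakly continuous in time with values in $L^2$, and \eqref{eq:ei} holds for every $t$. The state of a symmetric solution at any time $s$ is a symmetric datum. If we follow one symmetric solution up to time $s$, and then another one issued from this state, we obtain a symmetric solution.

\medskip\noindent{\bf Main Result}\medskip

\begin{theorem}\label{teo:main}
There is an absolute constant $K>1$ with the following property. Let $d\in\{1,2,3\}$, $\gamma>1$, $\bar\rho>0$ and $\kappa\ge K\nu>0$. There exist $\rho^0,u^0\in C^\infty(\T^d)$, with $\rho^0>0$ of mean $\bar\rho$, a time $T>0$, and pairwise distinct finite energy weak solutions $(\rho_s,u_s)$, $s\in[T,\infty]$, of \eqref{eq:qns1}--\eqref{eq:id} such that:
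\begin{enumerate}[(i)]
\item On $[0,T)$ they all coincide with one smooth solution with positive density.
\item The density $\rho_s$ is continuous. On the hyperplane $\{x_1=0\}$ it vanishes for $T\le t\le s$, and it is positive for a dense set of times in $(s,\infty)$.
\item If $s<\infty$, then $(\sqrt{\rho_s},\sqrt{\rho_s}\,u_s)(t)\to(\sqrt{\bar\rho},0)$ in $H^1\times L^2$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The branching is provided by the next theorem. It holds for all coefficients, including the range $\kappa<\nu$ of \cite{AS}.

\begin{theorem}\label{teo:cont}
Let $d=1$, $\gamma>1$ and $\kappa,\nu>0$. Consider a symmetric datum with $\rho^0(0)=0$ and mean density $\bar\rho$. For every $s\in[0,\infty]$ there is a symmetric solution $(\rho_s,u_s)$ with this datum such that:
\begin{enumerate}[(i)]
\item $\rho_s(t,0)=0$ for $0\le t\le s$, and $\rho_s(t,0)>0$ for a dense set of $t\in(s,\infty)$.
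\item For a bounded open interval $I\subset(0,\infty)$, one has $\sqrt{\rho_s}\in L^2(I;H^2)$ if and only if $I\cap(0,s)=\emptyset$.
\item If $s<\infty$, then $(\sqrt{\rho_s},\sqrt{\rho_s}\,u_s)(t)\to(\sqrt{\bar\rho},0)$ in $H^1\times L^2$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{teo:cont}(ii), the solutions of Theorem \ref{teo:main} with $s>T$ violate the BD bound. Thus this bound is not a consequence of Definition \ref{def:ws}, even for smooth positive data. It is built into the stronger notion of solution used in \cite{LV}. We do not settle uniqueness in that smaller class.
\end{remark}

\begin{remark}
Some restriction on $\kappa/\nu$ in Theorem \ref{teo:main} is necessary, by the regularity theorem for $\kappa=\nu$ in \cite{HMZ}. Our constant $K$ is not explicit. We do not decide whether smooth positive data can lose uniqueness for $\nu<\kappa<K\nu$, or for $\kappa<\nu$ and $d\ge2$.
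\end{remark}

\section{A priori estimates}\label{sect:apriori}
From now on $d=1$, until the last paragraph of the paper. We add to the system a cold pressure as in \cite{GL}, a linear drag as in \cite{VY}, and a smooth even potential $Z\ge0$:
\begin{equation}\label{eq:reg}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)+(\rho^\gamma-g^2)_x+\alpha u+\rho Z'=\sigma_x,
\end{aligned}
\end{equation}
where $\alpha,\delta\in(0,1]$ and
\[
g=\frac{\sqrt\delta}{\rho},\qquad\sigma=\rho(2\nu u_x+\kappa^2q_x)=2\nu\rho u_x+\kappa^2(\rho_{xx}-4b_x^2).
\]
For $\alpha=\delta=0$ and $Z=0$ this is \eqref{eq:qns1}--\eqref{eq:qns2}. The continuity equation gives
\begin{equation}\label{eq:q}
(\log\rho)_t+uq+u_x=0,\qquad\rho(q_t+uq_x)=-(\rho u_x)_x.
\end{equation}

\begin{lemma}\label{lem:en}
For smooth symmetric data with positive density, \eqref{eq:reg} has a global smooth solution with $\rho>0$ even and $u$ odd. The energy $\mathcal E=E+\int(g^2/3+\rho Z)$ satisfies
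\begin{equation}\label{eq:en}
\frac{d\mathcal E}{dt}+2\nu\int\rho u_x^2+\alpha\int u^2=0.
\end{equation}
\end{lemma}
\begin{proof}
To get \eqref{eq:en}, multiply the momentum equation by $u$ and the second equation in \eqref{eq:q} by $\kappa^2q$, add and integrate.

The density is determined by the odd function $q$ and by the total mass. The pair $U=(u,q)$ solves the semilinear system
\begin{align*}
u_t&=2\nu u_{xx}+\kappa^2q_{xx}+(2\nu q-u)u_x+\kappa^2qq_x-(\gamma\rho^{\gamma-1}+2\delta\rho^{-3})q-\alpha u/\rho-Z',\\
q_t&=-u_{xx}-(uq)_x.
\end{align*}
Conversely, the last equation says that $(\log\rho)_t+uq+u_x$ is independent of $x$, and this quantity vanishes because the mass is constant. The diffusion matrix has eigenvalues $\nu\pm\sqrt{\nu^2-\kappa^2}$, with positive real parts. Hence it is positive definite for a suitable scalar product on $\R^2$. The system therefore has a unique local smooth solution, which is odd and continues while $\|U\|_{H^1}$ stays bounded.

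By \eqref{eq:en}, $\rho$ is bounded above. It is bounded below because $\|(\rho^{-1/2})_x\|_1\le\|b_x\|_2\|\rho^{-1}\|_2$. Thus $\|U\|_2$ is bounded. Since
\[
\big\||U||U_x|\big\|_2\le\|U\|_2\|U_x\|_\infty\le C\|U\|_2^{5/4}\|U_{xx}\|_2^{3/4},
\]
testing with $U_{xx}$ bounds $\|U_x\|_2$ on every bounded time interval.
\end{proof}

Next we localize the BD estimate \cite{BD}. The point is that the potential enters only through the initial energy.

\begin{lemma}\label{lem:bd}
Let $(\rho,u)$ be as in Lemma \ref{lem:en}, with $\mathcal E(0)\le E_0$ and $\alpha\int|\log\rho(0)|\le1$. Let $\zeta\in C^\infty(\T)$ satisfy $\zeta Z'=0$. Then for every $L>0$
\begin{equation}\label{eq:bd}
\sup_{t\le L}\,\alpha\int\zeta^4|\log\rho|+\int_0^L\!\!\int\zeta^4\big(\rho q_x^2+b_{xx}^2+g_x^2\big)\le C,
\end{equation}
where $C$ depends only on $L,\zeta,E_0,\nu,\kappa,\gamma$. If $\zeta=1$, then $C$ is independent of $L$.
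\end{lemma}
\begin{proof}
Let $G=\rho(uq+\nu q^2)$. By \eqref{eq:reg} and \eqref{eq:q},
\[
(G-\alpha\log\rho)_t+(uG-\alpha u)_x=\kappa^2q(\rho q_x)_x-u(\rho u_x)_x-\gamma\rho^\gamma q^2-2g_x^2-\rho qZ'.
\]
Multiply by $\chi=\zeta^4$ and integrate. The cubic flux equals $uG=\rho_x(u^2+\nu uq)$, so it can be integrated by parts once more. We obtain
\begin{multline*}
\frac{d}{dt}\int\chi(G-\alpha\log\rho)+\int\chi\big(\kappa^2\rho q_x^2+\gamma\rho^\gamma q^2+2g_x^2\big)\\
=\int\chi\rho u_x^2-\int\chi''\rho(u^2+\nu uq)-\int\chi'\rho\big[(u+\nu q)u_x+(\nu u+\kappa^2q)q_x\big]-\alpha\int\chi'u.
\end{multline*}
By \eqref{eq:en}, $\|\rho\|_\infty$ and $\int\rho(u^2+q^2)$ are bounded. Since $|\chi'|\le C\sqrt\chi$, the right-hand side is at most
\[
\frac{\kappa^2}2\int\chi\rho q_x^2+C\Big(1+\int\rho u_x^2+\alpha\int u^2\Big).
\]
If $\zeta=1$ it equals $\int\rho u_x^2$. Integration in time gives all the bounds except the one on $b_{xx}=b(q_x/2+q^2/4)$. For this we write
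\[
\int\zeta^4\rho q^4=\int\zeta^4\rho_xq^3=-3\int\zeta^4\rho q^2q_x-4\int\zeta^3\zeta'\rho q^3.
\]
By the Cauchy-Schwarz inequality, $\int\zeta^4\rho q^4\le C\int\zeta^4\rho q_x^2+C\int(\zeta\zeta')^2\rho q^2$.
\end{proof}

The last estimate concerns weak solutions of the original system. It will distinguish the solutions from one another.

\begin{lemma}\label{lem:conv}
Let $(\rho,u)$ be a symmetric solution with positive mass, and suppose that $b\in L^2(I;H^2)$ for a nonempty bounded open interval $I$. Then $\rho(\cdot,0)$ does not vanish identically on $I$.
\end{lemma}
\begin{proof}
\emph{Step 1: the mass variable.} For $\eps>0$ we have $\int b_x^4/(b+\eps)^2=3\int b_x^2b_{xx}/(b+\eps)$. Hence $\int_{\{b>0\}}b_x^4/b^2\le9\int b_{xx}^2$. On $I\times\T$ the momentum equation therefore reads
\begin{equation}\label{eq:S}
m_t+(\Lambda^2+S)_x=0,\qquad S=\rho^\gamma-2\nu b\cT-\kappa^2(\rho_{xx}-4b_x^2)=b\Sigma,
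\end{equation}
with $\Sigma\in L^2(I\times\T)$.

In the rest of the proof $x$ ranges over $[0,\pi]$. Let $M(t,x)=\int_0^x\rho\in[0,M_*]$, where $M_*$ is half of the mass. The function $M_t+m$ is independent of $x$, so it vanishes by parity. For a function $k(t,x)$, define $k^\sharp(t,M)$ for a.e.\ $M$ by $k^\sharp(t,M(t,x))=k(t,x)$. Then $\int k^\sharp\,dM=\int\rho k\,dx$.

The function $\varrho=\rho^\sharp$ is defined everywhere and is continuous in $M$, because $\rho$ vanishes on any interval where $M(t,\cdot)$ is constant. For $F\in C_c^\infty(0,M_*)$ we have $\int\varrho F'\,dM=-\int\rho_xF(M)\,dx$. Thus $\varrho_M=(\rho_x/\rho)^\sharp$, and
\[
\int\varrho_M^2\,dM=4\int b_x^2\,dx\le C,\qquad\int\frac{dM}{\varrho}\le\pi.
\]
Fix $\vartheta\in C_c^\infty(I)$, $\vartheta\ge0$, such that $\theta=\vartheta^3$ has integral one. Set
\[
Y(M)=\Big(\int\theta\varrho^3\,dt\Big)^{1/3},\qquad\Pi(M)=\int\theta S^\sharp\,dt.
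\]
Then $Y\in C^{1/2}([0,M_*])$. By the Jensen and H\"older inequalities,
\[
\frac1Y\le\int\frac\theta\varrho\,dt,\qquad\frac{\Pi^2}{Y^2}\le\int\theta\,\frac{(\Sigma^\sharp)^2}{\varrho}\,dt.
\]
Consequently
\begin{equation}\label{eq:Yint}
1/Y\in L^1(0,M_*),\qquad\Pi/Y\in L^2(0,M_*).
\end{equation}
It suffices to prove that $Y$ has no zeros.

\emph{Step 2: $\Pi$ is Lipschitz.} Let $F\in C_c^\infty(0,M_*)$ and $\mathcal F(M)=\int_0^MF$. The function $\theta F(M)$, extended by zero to $\T$, has a continuous space derivative and a time derivative in $L^2$. By mollification it is an admissible test function in \eqref{eq:S}. The convective terms cancel, and we get
\[
\int\Pi F'\,dM=-\iint\theta'mF(M)\,dx\,dt=-\iint\theta''\mathcal F(M)\,dx\,dt.
\]
The right-hand side is bounded by $C\|F\|_1$, which proves the claim.

\emph{Step 3: a differential inequality.} By \eqref{eq:T}, $\rho_t=-m_x=-b\cT-2\Lambda b_x$ is integrable. The product rule gives
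\[
(\rho^2F(M))_t+(\rho mF(M))_x=-\rho b\cT F(M).
\]
Hence $\int\theta(b\cT)^\sharp\,dt=\int\theta'\varrho\,dt$. Moreover,
\[
\int\rho(\rho_{xx}-4b_x^2)F(M)\,dx=\int(\rho\rho_{xx}-\rho_x^2)F(M)\,dx=\int\Big(\frac13\varrho^3F''-2\varrho\varrho_M^2F\Big)dM.
\]
Put $Q=\int\theta\varrho\varrho_M^2\,dt\in L^1(0,M_*)$. The formula for $S$ becomes
\[
\kappa^2\Big(\frac13(Y^3)''-2Q\Big)=-\Pi+\int\theta\varrho^\gamma\,dt-2\nu\int\theta'\varrho\,dt\ge-|\Pi|-CY,
\]
where we used $|\theta'|\le C\vartheta$. In particular $Y^3\in W^{2,1}$. On $\{Y>0\}$ we have $Y^2Y'=\int\theta\varrho^2\varrho_M\,dt$, so $Y(Y')^2\le Q$ by the Cauchy-Schwarz inequality. Since $(Y^3)''/3=Y^2Y''+2Y(Y')^2$, we conclude that
\begin{equation}\label{eq:Yineq}
Y^2Y''\ge-C(|\Pi|+Y)\qquad\text{on }\{Y>0\}.
\end{equation}

\emph{Step 4: comparison.} Suppose that $Y$ has a zero. By \eqref{eq:Yint}, some component of $\{Y>0\}$ has an endpoint $M_0$ with $Y(M_0)=0$. On this component use the variable $r=|M-M_0|\in(0,r_0]$, with $r_0\le1/e$ small. We have $Y\le C\sqrt r$ and $\Pi/Y\in L^2$, so $\Pi(M_0)=0$. By Step 2, $|\Pi|\le Cr$.

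Let $\bar Y=Ar\log(1/r)$, with $A\ge1$ so large that $\bar Y(r_0)\ge Y(r_0)$. Where $Y>\bar Y$ we have $Y\ge Ar$, and for large $A$ inequality \eqref{eq:Yineq} gives
\[
Y''\ge-\frac{C}{Ar}\ge-\frac Ar=\bar Y''.
\]
Thus $Y-\bar Y$ is convex on each component of $\{Y>\bar Y\}$ and vanishes at its endpoints. This set must be empty. Hence $Y\le Ar\log(1/r)$, which contradicts $1/Y\in L^1$.
\end{proof}

\section{Proof of Theorem \ref{teo:cont}}\label{sect:cont}
We construct two solutions from the same datum, and then switch from one construction to the other at time $s$.

\begin{proposition}\label{prop:two}
Consider a symmetric datum with mean density $\bar\rho$.
\begin{enumerate}[(a)]
\item There is a symmetric solution with $b_{xx}\in L^2((0,\infty)\times\T)$ such that $(b,\Lambda)(t)\to(\sqrt{\bar\rho},0)$ in $H^1\times L^2$ as $t\to\infty$.
\item If $\rho^0(0)=0$, there is a symmetric solution with $\rho(t,0)=0$ for all $t\ge0$.
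\end{enumerate}
\end{proposition}

The two cases are proved together. Set $\mathcal O=\T$ in case (a) and $\mathcal O=\T\setminus\{0\}$ in case (b).

\medskip\noindent{\bf Bounds independent of $n$}\medskip

Choose smooth even functions $b_n^0>0$ and smooth odd functions $\Lambda_n^0$ with $(b_n^0,\Lambda_n^0)\to(b^0,\Lambda^0)$ in $H^1\times L^2$. Put $\rho_n^0=(b_n^0)^2$ and $u_n^0=\Lambda_n^0/b_n^0$. Choose first $\alpha_n\to0$ and then $\delta_n\to0$ so that
\begin{equation}\label{eq:par}
\alpha_n\int|\log\rho_n^0|\le1,\qquad\delta_n\int(\rho_n^0)^{-2}\to0,\qquad\alpha_n\log(1/\delta_n)\to\infty.
\end{equation}
In case (a) let $Z_n=0$. In case (b) let $\eta_n\ge0$ be even mollifiers supported in $[-1/n,1/n]$. Since $\int\rho_n^0\eta_n\to\rho^0(0)=0$, there are $A_n\to\infty$ such that $Z_n=A_n\eta_n$ satisfies $\int\rho_n^0Z_n\to0$.

Let $(\rho_n,u_n)$ be the corresponding solutions of \eqref{eq:reg}. Their initial energies $\mathcal E_n(0)$ converge to $E(0)$. By \eqref{eq:en},
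\begin{equation}\label{eq:c1}
\|b_n\|_{L^\infty_tH^1_x}+\|\Lambda_n\|_{L^\infty_tL^2_x}+\|g_n\|_{L^\infty_tL^2_x}+\|b_nu_{n,x}\|_{L^2_{t,x}}+\|\sqrt{\alpha_n}\,u_n\|_{L^2_{t,x}}\le C.
\end{equation}
Let $\mathcal K=[0,L]\times J$, where $J\subset\mathcal O$ is a compact interval. For large $n$, Lemma \ref{lem:bd} applies with a fixed $\zeta\in C_c^\infty(\mathcal O)$ equal to one on $J$. It gives
\begin{equation}\label{eq:c2}
\|\sigma_n/b_n\|_{L^2(\mathcal K)}+\|b_{n,xx}\|_{L^2(\mathcal K)}+\|g_{n,x}\|_{L^2(\mathcal K)}\le C_{\mathcal K}.
\end{equation}

It also shows that, for $t\le L$, the set $\{x\in J:\rho_n(t,x)<\delta_n^{1/4}\}$ has measure at most $C/(\alpha_n\log(1/\delta_n))$. Outside this set $g_n\le\delta_n^{1/4}$. Since $g_n$ is bounded in $L^2(0,L;L^\infty(J))$, \eqref{eq:par} implies that $g_n\to0$ in $L^2(\mathcal K)$. Therefore
\begin{equation}\label{eq:c3}
(g_n^2)_x-\alpha_nu_n\to0\qquad\text{in }L^1(\mathcal K).
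\end{equation}
Finally, the equations and \eqref{eq:c1} bound $\partial_t\rho_n$ in $L^\infty_tH^{-1}_x$ and $\partial_tm_n$ in $L^2(0,L;H^{-2}(J))$.

\medskip\noindent{\bf Convergence}\medskip

We pass to a subsequence. By the Arzel\`a-Ascoli theorem, $b_n\to b$ locally uniformly on $[0,\infty)\times\T$. Likewise $m_n(t)\rightharpoonup m(t)$ in $L^2$ for every $t$, and $m$ is weakly continuous. Here we used the density of $C_c^\infty(\mathcal O)$ in $L^2(\T)$. We may also assume that $b_nu_{n,x}\rightharpoonup\cT$ in $L^2_{t,x}$. Interpolation with \eqref{eq:c2} gives
\begin{equation}\label{eq:strong}
b_{n,x}\to b_x\qquad\text{in }L^2(\mathcal K).
\end{equation}

Set $u=m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere. Every weak limit $\tilde\Lambda$ of $\Lambda_n(t)$ satisfies $b\tilde\Lambda=m$. Hence $m=\rho u$ and $|\Lambda|\le|\tilde\Lambda|$. By lower semicontinuity, \eqref{eq:en} yields \eqref{eq:ei} for every $t$. The continuity equation passes to the limit. So does \eqref{eq:T} on $(0,\infty)\times\mathcal O$, by \eqref{eq:strong} and because $b_x=0$ a.e.\ on $\{b=0\}$. In case (b),
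\[
\rho(t,0)=\lim_n\int\rho_n(t)\eta_n\le\lim_n\frac{\mathcal E_n(0)}{A_n}=0\qquad\text{for all }t\ge0.
\]

\begin{lemma}
The momentum equation holds in $\mathcal D'((0,\infty)\times\mathcal O)$.
\end{lemma}
\begin{proof}
We use the renormalization method of \cite{LV}. On compact rectangles contained in $\{\rho>0\}$, the sequence $m_n$ is bounded in $L^2_tH^1_x$. By the Aubin-Lions lemma we may assume that $u_n\to u$ a.e.\ on $\{\rho>0\}$. By \eqref{eq:c2} we may assume that $\sigma_n/b_n\rightharpoonup\Xi$ in each $L^2(\mathcal K)$. Then \eqref{eq:strong} gives
\[
b\,\Xi=2\nu b\cT+\kappa^2(\rho_{xx}-4b_x^2).
\]
For $\beta\in C_c^\infty(\R)$ and large $n$, we have on $\mathcal K$
\begin{multline*}
(\rho_n\beta(u_n))_t+\big(\rho_nu_n\beta(u_n)-\beta'(u_n)\sigma_n\big)_x+\beta'(u_n)(\rho_n^\gamma)_x\\
=-\beta''(u_n)u_{n,x}\sigma_n+\beta'(u_n)\big((g_n^2)_x-\alpha_nu_n\big).
\end{multline*}
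If $F$ is bounded and continuous and $p>0$, then $\rho_n^pF(u_n)\to\rho^pF(u)$ boundedly and a.e. We apply this to each term on the left, writing $\sigma_n=b_n(\sigma_n/b_n)$ and $(\rho_n^\gamma)_x=2\gamma\rho_n^{\gamma-1/2}b_{n,x}$. The right-hand side is controlled by \eqref{eq:c1}--\eqref{eq:c3}. It follows that
\[
(\rho\beta(u))_t+\big(\rho u\beta(u)-\beta'(u)b\,\Xi\big)_x+\beta'(u)(\rho^\gamma)_x
\]
is a measure of total variation at most $C_{\mathcal K}\|\beta''\|_\infty$ in the interior of $\mathcal K$.

Now take $\beta$ equal to the identity near zero, replace it by $j\beta(\cdot/j)$, and let $j\to\infty$. The measures tend to zero. Dominated convergence gives $m_t+(\Lambda^2+\rho^\gamma-b\,\Xi)_x=0$.
\end{proof}

\begin{lemma}
In case (b), identity \eqref{eq:T} and the momentum equation hold in $\mathcal D'((0,\infty)\times\T)$.
\end{lemma}
\begin{proof}
Let $\chi_\eps(x)=\chi(x/\eps)$ on $[-\pi,\pi]$, where $\chi$ is smooth and even, vanishes for $|x|\le1$ and equals one for $|x|\ge2$. The functions $e_\eps(t)=\int_{|x|<2\eps}b_x^2$ tend to zero boundedly as $\eps\to0$. Since $b(t,0)=0$, we have $\rho\le2\eps e_\eps$ for $|x|\le2\eps$. Hence
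\begin{equation}\label{eq:hardy}
\frac1{\eps^2}\int_{|x|<2\eps}\rho\le8e_\eps,\qquad\frac1\eps\int_{|x|<2\eps}|m|\le C\sqrt{e_\eps}.
\end{equation}
Test \eqref{eq:T} with $\chi_\eps\psi$. The term containing $\chi_\eps'$ tends to zero by \eqref{eq:hardy}, so \eqref{eq:T} holds on the whole torus.

In \eqref{eq:mom}, even test functions give zero by parity. If $\psi$ is odd, then $|\psi|\le C|x|$. On $\{|x|\le2\eps\}$ we therefore have
\[
|(\chi_\eps\psi)_x|\le C,\qquad|(\chi_\eps\psi)_{xxx}|\le C\eps^{-2}.
\]
Test with $\chi_\eps\psi$ and let $\eps\to0$. The third order term converges by \eqref{eq:hardy}, and all the others by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
The initial data are attained because $\rho$ and $m$ are weakly continuous. Thus $(\rho,u)$ is a symmetric solution in both cases, and (b) is proved.

In case (a), Lemma \ref{lem:bd} with $\zeta=1$ and \eqref{eq:en} give $\int_0^\infty\!\int(b_{n,xx}^2+\rho_nu_{n,x}^2)\le C$. In particular $b_{xx}\in L^2_{t,x}$. Given a large $L$, choose $t_n\le L$ at which the space integral is at most $C/L$. Then $b_n(t_n)$ is within $CL^{-1/2}+o(1)$ of $\sqrt{\bar\rho}$ in $H^1$, where $o(1)$ refers to $n\to\infty$. So $\rho_n(t_n)\ge\bar\rho/2$, and $\|u_n(t_n)\|_\infty\le CL^{-1/2}$ because $u_n$ is odd. Since $\mathcal E_n$ is non-increasing, for $t\ge L$ we obtain
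\[
E(t)\le\liminf_n\mathcal E_n(t_n)\le\frac{2\pi\bar\rho^\gamma}{\gamma-1}+CL^{-1/2}.
\]
By Jensen's inequality $\int\rho^\gamma\ge2\pi\bar\rho^\gamma$. Hence $\|\Lambda(t)\|_2+\|b_x(t)\|_2\to0$, and conservation of mass completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cont}]
Follow the solution of Proposition \ref{prop:two}(b) up to time $s$. If $s<\infty$, continue with the solution of Proposition \ref{prop:two}(a) issued from the state at time $s$. This gives (iii), the first part of (i), and the ``if'' part of (ii). The remaining assertions follow from Lemma \ref{lem:conv}, applied to subintervals of $(s,\infty)$ and of $(0,s)$.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sect:main}
It remains to reach a state with $\rho(0)=0$ from smooth positive data.

\begin{proposition}\label{prop:sing}
There is an absolute constant $K>1$ such that the following holds whenever $\kappa\ge K\nu>0$, $\gamma>1$ and $\bar\rho>0$. For some $T>0$ and $a\in(1,3)$, system \eqref{eq:qns1}--\eqref{eq:qns2} has a smooth solution on $[0,T)\times\T$, with $\rho$ even of mean $\bar\rho$ and $u$ odd, such that
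\[
\rho(t,x)\simeq(x^2+T-t)^a\qquad\text{for }0\le t<T,\ |x|\le\pi.
\]
\end{proposition}

\medskip\noindent{\bf The effective velocity}\medskip

After rescaling time and velocity we may assume that $\kappa=1$. The viscosity becomes $\nu/\kappa$, which we again call $\nu$, and the pressure becomes $A\rho^\gamma$ with $A>0$. We assume $\nu\le1/2$. Let
\[
\ell=\sqrt{1-\nu^2},\qquad c=\nu+i\ell,\qquad V=u+cq.
\]
Then $c+\bar c=2\nu$ and $c\bar c=1$. Define the real-linear maps
\[
q(V)=\im V/\ell,\qquad u(V)=\re V-\nu q(V),\qquad B(V)=V-2\nu q(V).
\]
By \eqref{eq:q}, $\rho(V_t+uV_x)+A(\rho^\gamma)_x=\bar c(\rho V_x)_x$. Since $u-\bar cq=B(V)$, this reads
\begin{equation}\label{eq:V}
V_t-\bar cV_{xx}+B(V)V_x+A\gamma\rho^{\gamma-1}q(V)=0.
\end{equation}
The imaginary part of \eqref{eq:V}, with or without the pressure term, is
\begin{equation}\label{eq:im}
q_t+(uq+u_x)_x=0.
\end{equation}

We place the singular time at $t=0$ and write $\tau=-t$. The function $V_*=\tau^{-1/2}W(x/\sqrt\tau)$ solves \eqref{eq:V} without pressure if
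\begin{equation}\label{eq:W}
\bar cW''=\tfrac12(yW)'+B(W)W'.
\end{equation}

\medskip\noindent{\bf The self-similar profile}\medskip

\begin{lemma}\label{lem:prof}
For all sufficiently small $\nu>0$, equation \eqref{eq:W} has a smooth odd solution on $\R$ such that, for some $a\in(1,3)$,
\[
|W|\le C\langle y\rangle^{-1},\qquad|W'|\le C\langle y\rangle^{-2},\qquad q(W)=2a/y+O(y^{-3})\quad\text{as }y\to\infty.
\]
\end{lemma}
\begin{proof}
For $\nu=0$ we have $\bar c=-i$ and $B(W)=W$. In this case \eqref{eq:W} has the solution
\[
W_0=4iy/\Psi,\qquad\Psi=y^2+2i.
\]
We perturb it by shooting from $y=+\infty$.

\emph{Step 1: solutions near infinity.} Let $|z-4i|\le1$ and $0\le\nu\le1/2$. Set $C_0=z$ and
\[
jC_j=-2j(2j-1)\bar c\,C_{j-1}-\sum_{k+l=j-1}(1+2l)B(C_k)C_l,\qquad j\ge1.
\]
Then $W^N=\sum_{j=0}^NC_jy^{-1-2j}$ satisfies
\[
e:=\bar c(W^N)''-\tfrac12(yW^N)'-B(W^N)(W^N)'=O(y^{-2N-3}).
\]
Write $W=W^N+r$, $X_2=r'/y$ and $X_1=r-2\bar cX_2$. Equation \eqref{eq:W} becomes
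\[
X_1'=-\frac Hy,\qquad X_2'=\frac{cy}2X_2+\frac{cH}{2y},
\]
where, with $r=X_1+2\bar cX_2$,
\[
H(y,X)=X_1+2yB(W^N+r)X_2+2B(r)(W^N)'-2e.
\]
Take $y_0=y_0(N)\ge1$ so large that $|yW^N|\le6$ and $|y^2(W^N)'|\le6$ for $y\ge y_0$. On $\{|X|\le1/y\}$ the function $H$ is then Lipschitz in $X$, with a constant $L_0$ independent of $N,z,\nu$. Fix $N\ge\max(2L_0,3)$ and consider
\[
X_1(y)=\int_y^\infty H(\xi,X(\xi))\frac{d\xi}\xi,\qquad
X_2(y)=-\frac c2\int_y^\infty e^{c(y^2-\xi^2)/4}H(\xi,X(\xi))\frac{d\xi}\xi.
\]
The exponential has modulus at most one, because $\re c\ge0$. Also $H(y,0)=O(y^{-2N-3})$. For large $y_0$, the right-hand sides thus define a contraction of the unit ball for the norm $\sup_{y\ge y_0}y^{2N}|X|$, uniformly in $(z,\nu)$. We obtain a solution $W(y;z,\nu)$ with $r=O(y^{-6})$ and $r'=O(y^{-5})$.

For each $y$ the Picard iterates are continuous in $(z,\nu)$, and holomorphic in $z$ when $\nu=0$. The same is true of their limit. The expansion of $W_0$ at infinity has the coefficients $C_j$ with $z=4i$, so uniqueness gives $W(\cdot\,;4i,0)=W_0$ if $y_0$ is large. As $W_0$ is smooth on $\R$, the solutions extend to $[0,\infty)$ for $(z,\nu)$ near $(4i,0)$, with the same dependence on the parameters.

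\emph{Step 2: the condition at the origin.} For $\nu=0$, integration of \eqref{eq:W} from infinity gives
\[
-iW'=\tfrac12(yW+W^2-z).
\]
So $h=\partial_zW(\cdot\,;4i,0)$ solves $-ih'=(y/2+W_0)h-1/2$. A direct computation shows that $k=\Psi^2h-y^3+2iy$ solves $k'-\frac{iy}2k=4i$. Therefore
\begin{equation}\label{eq:fresnel}
k(y)e^{-iy^2/4}\to k(0)+4i\sqrt\pi\,e^{-i\pi/4}\qquad\text{as }y\to\infty.
\end{equation}
By Cauchy's estimate $\partial_zr=O(y^{-6})$, so $k$ is a Laurent polynomial plus $O(y^{-2})$. It is bounded by \eqref{eq:fresnel}, hence it has a limit at infinity. Since $e^{-iy^2/4}$ has none, the limit in \eqref{eq:fresnel} is zero. Thus $h(0)=-k(0)/4\ne0$.

The holomorphic function $z\mapsto W(0;z,0)$ therefore has a simple zero at $4i$. By continuity of the Brouwer degree, for each small $\nu>0$ there is $z$ with $|z-4i|<1$ and $W(0;z,\nu)=0$. Equation \eqref{eq:W} is invariant under $W(y)\mapsto-W(-y)$, so the odd extension is a smooth solution. The stated asymptotics hold with $a=\im z/(2\ell)\in(1,3)$.
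\end{proof}

The smallness condition in Lemma \ref{lem:prof} defines $K$. From now on $\nu$ is fixed, and constants may depend on it. Let $u_*=u(V_*)$, $q_*=q(V_*)$ and
\[
\rho_*(t,x)=\tau^a\exp\int_0^{x/\sqrt\tau}q(W)\,dy.
\]
By \eqref{eq:im}, the function $(y/2+u(W))q(W)+u(W)'$ is constant. Its limit at infinity is $a$. Consequently
\begin{equation}\label{eq:rhostar}
(\log\rho_*)_x=q_*,\qquad(\log\rho_*)_t=-(u_*q_*+u_{*,x}),\qquad\rho_*\simeq(x^2+\tau)^a.
\end{equation}

\medskip\noindent{\bf The linearized equation}\medskip

On the whole line, consider the real-linear operator
\[
\mathcal Lh=h_t-\bar ch_{xx}+B(V_*)h_x+B(h)V_{*,x}.
\]
We need only a right inverse, with no prescribed initial value. For this reason no stability property of $W$ is required. For $\omega>0$ set
\[
\|f\|_{\mathsf F}=\sup_{t,x}\tau^{3/2-\omega}|f|,\qquad\|h\|_{\mathsf H}=\sup_{0<\tau\le1/4,\ x}\big(\tau^{1/2-\omega}|h|+\tau^{1-\omega}|h_x|\big).
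\]

\begin{lemma}\label{lem:lin}
There are $\omega\in(0,1/2)$ and a real-linear map $\mathcal G$ with the following property. If $f$ is measurable on $[-1,0)\times\R$, odd in $x$, and $\|f\|_{\mathsf F}<\infty$, then $h=\mathcal Gf$ is a continuous odd solution of $\mathcal Lh=f$ with $\|h\|_{\mathsf H}\le C\|f\|_{\mathsf F}$.
\end{lemma}
\begin{proof}
Since $\re\bar c>0$, the kernel of $e^{t\bar c\partial_x^2}$ is a decaying complex Gaussian. Its $L^1$ norm is independent of $t$, and that of its derivative is $Ct^{-1/2}$. By the Duhamel formula and Gronwall's lemma, the Cauchy problem for $\mathcal Lh=f$ on $[-1,-1/16]$ has a unique mild solution, and
\begin{equation}\label{eq:cauchy}
\|h(t)\|_\infty+(t+1)^{1/2}\|h_x(t)\|_\infty\le C\Big(\|h(-1)\|_\infty+\sup_{[-1,-1/16]\times\R}|f|\Big).
\end{equation}

Let $\mathcal X$ be the real Banach space of bounded continuous odd functions $\R\to\C$. For $v\in\mathcal X$, solve $\mathcal Lh=0$ with $h(-1)=v$ and set $(\mathcal Sv)(y)=\frac12h(-\frac14,\frac y2)$. Define $\mathcal S_0$ in the same way from $\partial_t-\bar c\partial_x^2$. Then $\|\mathcal S_0^n\|\le C2^{-n}$.

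The difference $(\mathcal S-\mathcal S_0)v$ is a rescaled Duhamel integral, whose source is bounded by $C(t+1)^{-1/2}\langle x\rangle^{-1}\|v\|_\infty$. It is therefore bounded by $C\langle y\rangle^{-1}\|v\|_\infty$, and its derivative by $C\|v\|_\infty$. So $\mathcal S-\mathcal S_0$ is compact. Outside the closed disc of radius $1/2$, the spectrum of the complexification of $\mathcal S$ thus consists of isolated eigenvalues.

Choose $\omega\in(0,1/2)$ such that the circle of radius $4^{-\omega}$ misses the spectrum. Let $P_-$ and $P_+$ be the spectral projections for its interior and its exterior; they are real. If $\|d_n\|_\infty\le4^{-\omega n}$ for $n\ge0$, then
\[
v_n=\sum_{0\le j<n}\mathcal S^{n-1-j}P_-d_j-\sum_{j\ge n}\mathcal S^{n-1-j}P_+d_j
\]
solves $v_{n+1}=\mathcal Sv_n+d_n$, and $\|v_n\|_\infty\le C4^{-\omega n}$. Negative powers are taken on the range of $P_+$.

Now let $\|f\|_{\mathsf F}\le1$, and rescale by
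\[
h_n(t,y)=2^{-n}h(4^{-n}t,2^{-n}y),\qquad f_n(t,y)=8^{-n}f(4^{-n}t,2^{-n}y).
\]
The equation becomes $\mathcal Lh_n=f_n$, with $|f_n|\le C4^{-\omega n}$ on $[-1,-1/16]$. The values $v_n=h_n(-1)$ obey $v_{n+1}=\mathcal Sv_n+d_n$, where $d_n$ is linear in $f$ and $\|d_n\|_\infty\le C4^{-\omega n}$. Let $\mathcal Gf$ be the solution whose initial value $h(-1)=v_0$ is given by the formula above. By \eqref{eq:cauchy}, $|h_n|+|\partial_yh_n|\le C4^{-\omega n}$ on $[-1/4,-1/16]$. This is the required bound.
\end{proof}

\medskip\noindent{\bf The singular solution}\medskip

\begin{proof}[Proof of Proposition \ref{prop:sing}]
We cut off the self-similar solution and correct the error; see \cite{ABC} for a related gluing argument. Choose an even $\vartheta\in C_c^\infty(\R)$, equal to one on $[-2,2]$, such that $\sum_{j\in\mathbb Z}\vartheta(x-2\pi j)^2=1$. For a function $k$ on $\R$, let
\[
[k]=\sum_{j\in\mathbb Z}(\vartheta k)(\cdot-2\pi j).
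\]
Then $[k]=k$ on $[-2,2]$, and $[\vartheta f]=f$ for periodic $f$.

Let $T_0\le1/4$ be small; the constants below do not depend on it. Let $\mathcal B$ be the set of measurable odd functions $f$ on $[-T_0,0)\times\T$ with $\|f\|_{\mathsf F}\le T_0^{1/2-\omega}$, extended by zero to earlier times. For $f\in\mathcal B$ put
\[
h=\mathcal G(\vartheta f),\qquad V=[V_*+h],\qquad u=u(V),\qquad q=q(V).
\]
A tilde will mark the objects associated with a second function $\tilde f\in\mathcal B$.

\emph{Step 1: the error without pressure.} The function $k=V_*+h$ satisfies
\[
k_t-\bar ck_{xx}+B(k)k_x=\vartheta f+B(h)h_x.
\]
Hence
\[
V_t-\bar cV_{xx}+B(V)V_x=f+\mathcal R,
\]
where $\mathcal R=B(h)h_x$ for $|x|\le2$. On $\{|x|\ge2\}$ the functions $V_*$ and $V_{*,x}$ are bounded. So on the rest of the torus $\mathcal R$ is a sum, with bounded coefficients, of terms independent of $h$, terms linear in $h$ or $h_x$, and terms of the types $hh$ and $hh_x$. It follows that
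\[
|\mathcal R|\le C\big(1+\tau^{-1+\omega}\|h\|_{\mathsf H}+\tau^{-3/2+2\omega}\|h\|_{\mathsf H}^2\big),
\]
with the corresponding bound for differences. On $[-T_0,0)$ we get
\begin{equation}\label{eq:R}
\|\mathcal R\|_{\mathsf F}\le CT_0^{1-\omega},\qquad\|\mathcal R-\tilde{\mathcal R}\|_{\mathsf F}\le CT_0^{1/2}\|f-\tilde f\|_{\mathsf F}.
\end{equation}

\emph{Step 2: the density.} Define the even periodic function
\[
\varphi(t,x)=\lambda+\int_0^xq(-T_0,\xi)\,d\xi-\int_{-T_0}^t(uq+u_x)(t',x)\,dt',
\]
where the constant $\lambda$ is such that $e^{\varphi(-T_0)}$ has mean $\bar\rho$. On $[-\pi,\pi]$ we have
\[
|q-q_*|(-T_0)\le C\big(1+T_0^{-1/2+\omega}\|h\|_{\mathsf H}\big)\le C,\qquad|uq+u_x-u_*q_*-u_{*,x}|\le C\tau^{-1+\omega}.
\]
Also $\int_{-\pi}^\pi\rho_*(-T_0)\simeq1$. By \eqref{eq:rhostar}, and by the same estimates for differences,
\begin{equation}\label{eq:phi}
|\varphi-\log\rho_*|\le C,\qquad|\varphi-\tilde\varphi|\le CT_0^{-1/2+\omega}\|f-\tilde f\|_{\mathsf F}.
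\end{equation}
In particular $\varphi\le C$. Since $|q|\le C\tau^{-1/2}$, the odd real function $\mathcal P=A\gamma e^{(\gamma-1)\varphi}q$ satisfies
\begin{equation}\label{eq:P}
\|\mathcal P\|_{\mathsf F}\le CT_0^{1-\omega},\qquad\|\mathcal P-\tilde{\mathcal P}\|_{\mathsf F}\le CT_0^{1/2}\|f-\tilde f\|_{\mathsf F}.
\end{equation}

\emph{Step 3: the fixed point.} By \eqref{eq:R} and \eqref{eq:P}, for small $T_0$ the map $f\mapsto-\mathcal R-\mathcal P$ is a contraction of $\mathcal B$. At its fixed point, $V$ solves \eqref{eq:V} with $\rho=e^\varphi$.

By \eqref{eq:im}, $\varphi_x-q$ is independent of time, and it vanishes at $t=-T_0$. Thus $q=(\log\rho)_x$, and the definition of $\varphi$ gives the continuity equation. Equation \eqref{eq:V} then gives the momentum equation. The functions $V$, $V_x$ and $\varphi$ are bounded on compact time intervals. Parabolic regularity for $\partial_t-\bar c\partial_x^2$, together with $\varphi_x=q$ and $\varphi_t=-(uq+u_x)$, shows that the solution is smooth on $(-T_0,0)\times\T$.

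By \eqref{eq:rhostar} and \eqref{eq:phi}, $\rho\simeq(x^2+\tau)^a$. We take $t=-T_0/2$ as the initial time and undo the rescaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Take the solution of Proposition \ref{prop:sing}. It satisfies the energy identity on $[0,T)$. Thus $b$ is bounded in $H^1$, $\Lambda$ is bounded in $L^2$, and $\rho_t,m_t\in L^2(0,T;H^{-2})$. As $t\to T$, the density therefore converges uniformly and the momentum converges weakly in $L^2$. The limit is a symmetric datum with $\rho(T,0)=0$, and \eqref{eq:ei} holds at time $T$ by lower semicontinuity.

For $s\in[T,\infty]$, continue from this state with the solution of Theorem \ref{teo:cont} with parameter $s-T$. This gives symmetric solutions with properties (i)--(iii). If $s<s'$, then $\rho_{s'}(\cdot,0)$ vanishes on $(s,s')$ and $\rho_s(\cdot,0)$ does not. The solutions are therefore pairwise distinct.

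For $d=2,3$, regard these solutions as functions of $x_1$, with velocity $ue_1$ and tensor $\cT e_1\otimes e_1$. Averaging the test functions in the other variables reduces Definition \ref{def:ws} to the case $d=1$.
\end{proof}

\end{document}
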